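\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[A wave scattered by band-limited noise]{A wave scattered by band-limited noise:
effective mobility edges of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lyapunov exponent of a one-dimensional Schr\"odinger operator whose potential is a
small multiple $\lambda$ of a band-limited Gaussian or optical speckle field. Formal perturbation
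theory, carried out to fourth order, has led physicists to predict an infinite sequence of
\emph{effective mobility edges}, across each of which the exponent drops by a factor of order
$\lambda^2$. We prove this prediction. At every energy strictly between the edges $p-1$ and $p$,
the exponent is asymptotic to $C_p\lambda^{2p}$, with an explicit positive constant. At irrational
wave numbers we also obtain an asymptotic expansion to all orders. The potentials are not strongly
mixing, and the proof uses perturbed test functions to remove the slowly decaying part of their
correlations.
\end{abstract}
\maketitle

\section{Introduction}

Consider the Schr\"odinger equation on the line with a weak random potential:
\begin{equation}\label{e:schr}
  -u''+\lambda V(x)u=k^2u\,,\qquad k>0\,,\quad 0<\lambda\le1\,.
\end{equation}
The potential $V$ is a centered, stationary and ergodic process. Let $T_L(z)$ be the transfer matrix
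over $[0,L]$, with $k^2$ replaced by $z\in\mathbb C$. The Lyapunov exponent, or inverse localization
length, is
\[
  \gamma_\lambda(z)=\lim_{L\to\infty}\frac1L\,\E\log\|T_L(z)\|\,.
\]
For small $\lambda$ the Born approximation gives
\begin{equation}\label{e:born}
  \gamma_\lambda(k^2)\approx\frac{\lambda^2}{8k^2}\,S_V(2k)\,,
  \qquad S_V(q)=\int_\R\E[V(x)V(0)]\,e^{-iqx}\,dx\,.
\end{equation}
We ask what happens when $V$ is \emph{band-limited}, say with $S_V$ supported in $[-2,2]$. The right
side of~\eqref{e:born} then vanishes for all $k>1$.

This effect was proposed by Izrailev and Krokhin~\cite{IK} as a way to create a mobility edge in one
dimension. It occurs naturally for the laser speckle potentials~\cite{SP} with which Anderson
localization of matter waves was observed~\cite{Billy}. Formal fourth order calculations by
Tessieri~\cite{Tessieri}, Gurevich and Kenneth~\cite{GK}, and Lugan et al.~\cite{Lugan} indicate
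that the exponent is in fact of order $\lambda^4$ for $1<k<2$. Lugan et al.\ inferred from their
diagrams that there is such an \emph{effective mobility edge} at every positive integer. The reason
is that reflecting a wave with $p-1<k<p$ takes at least $p$ collisions, which suggests
\begin{equation}\label{e:conj}
  \gamma_\lambda(k^2)\asymp\lambda^{2p}\qquad\text{for } p-1<k<p\,.
\end{equation}

On the mathematical side, \eqref{e:born} and its lattice analogue are known for independent or
Markovian potentials~\cite{APW,PF}, and for potentials generated by hyperbolic
dynamics~\cite{CS,BS}. Sadel and Schulz-Baldes~\cite{SSB} treat $\psi$-mixing at a rate
$n^{-\alpha}$ with $\alpha>2$. Expansions to all orders are known for independent
potentials~\cite{CK}. None of these results applies here. A band-limited process has analytic paths,
so its restriction to any interval determines it everywhere. Kotani theory shows that the exponent
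is positive at almost every energy for some deterministic potentials~\cite{KKS}, but it does not
give its size. We know of no published proof of~\eqref{e:conj} for any $p\ge2$.

Our approach starts from an idea of Gomez, Iyer, Le and Novikov~\cite{GILN}, who studied the energy
of an oscillator under an additive force with algebraically decaying correlations. They showed that
the oscillation cancels the long memory of the force. In their use of the perturbed test function
method~\cite{Kushner}, the correctors are resolvents evaluated at the frequencies of the oscillator,
and these stay bounded when the slow modes of the noise are not resonant. Equation~\eqref{e:schr}
is also an oscillator, with $x$ as time. Its noise decorrelates slowly because of the ends of the
band. We will see that these ends are non-resonant \emph{at every order} when $k$ is not an
integer.

We treat two models, labeled by $d\in\{1,2\}$. Let $s$ be a bounded function that is smooth and
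strictly positive on $(-2/d,2/d)$ and vanishes elsewhere. Let $\psi$ be a centered stationary
Gaussian process with
\[
  \E\,\psi(x)\overline{\psi(0)}=\frac1{2\pi}\int e^{iqx}s(q)\,dq\,.
\]
No regularity is required of $s$ at the ends of the band, so this covariance need not be integrable.
\begin{enumerate}
\item In the \emph{Gaussian model} ($d=1$), $s$ is even, $\psi$ is real, and $V=\psi$.
\item In the \emph{speckle model} ($d=2$), $\psi$ is complex with $\E\,\psi(x)\psi(0)=0$, and
$V=\pm(|\psi|^2-\E|\psi|^2)$, with either sign.
\end{enumerate}
The potential of~\cite{Billy,Lugan} is the speckle model with $s=\pi\mathbf 1_{(-1,1)}$, for which
the covariance of $\psi$ is $\sin(x)/x$. We prove~\eqref{e:conj} in both models and compute the
constant.

\subsection{Main result for a Gaussian potential.}

For $q_1,\dots,q_p>0$ with sum $2k$, define the amplitude
\begin{equation}\label{e:amp}
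  \cA(q_1,\dots,q_p)=\sum_{\sigma\in\mathfrak S_p}\ \prod_{j=1}^{p-1}
  \frac1{Q_j^\sigma\,(2k-Q_j^\sigma)}\,,\qquad Q_j^\sigma=q_{\sigma(1)}+\dots+q_{\sigma(j)}\,.
\end{equation}
Below, an integral over a hyperplane is taken with respect to all the variables but one.

\begin{theorem}\label{t:gauss}
Let $d=1$, let $p\ge1$ be an integer, and let $K\subset(p-1,p)$ be compact. There is a constant $C$
such that
\begin{equation}\label{e:main}
  \bigl|\gamma_\lambda(k^2)-C_p(k)\lambda^{2p}\bigr|\le C\lambda^{2p+1/3}
  \qquad\text{for all } k\in K,\ \lambda\in(0,1]\,,
\end{equation}
where
\[
  C_p(k)=\frac1{8k^2\,p!\,(2\pi)^{p-1}}\int_{q_1+\dots+q_p=2k}\cA(q)^2\prod_{j=1}^ps(q_j)\,dq\,.
\]
\end{theorem}

\begin{remark}\label{r:pos}
On the support of the integrand each $q_j$ is at most $2$, and hence at least $2k-2(p-1)>0$. So all
terms in~\eqref{e:amp} are positive and bounded. Since $2k<2p$, the hyperplane meets the open cube
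$(-2,2)^p$. Thus $0<C_p(k)<\infty$. For $p=1$ the integral means $s(2k)$, and we
recover~\eqref{e:born}.
\end{remark}

\subsection{Main results for speckle potentials and higher orders.}

\begin{theorem}\label{t:speckle}
Let $d=2$, and let $p$ and $K$ be as above. Then~\eqref{e:main} holds with
\[
  C_p(k)=\frac1{8k^2\,(p!)^2\,(2\pi)^{2p-1}}\int_{\sum_j(\alpha_j-\beta_j)=2k}
  \mathcal B(\alpha,\beta)^2\prod_{j=1}^ps(\alpha_j)s(\beta_j)\,d\alpha\,d\beta\,,
\]
where
$\mathcal B(\alpha,\beta)=\sum_{\tau\in\mathfrak S_p}
\cA(\alpha_1-\beta_{\tau(1)},\dots,\alpha_p-\beta_{\tau(p)})$.
\end{theorem}

The argument of Remark~\ref{r:pos} again gives $0<C_p(k)<\infty$. In particular, for small
$\lambda$ the exponent is positive at \emph{every} $k\in K$.

\begin{remark}
For $s=\pi\mathbf 1_{(-1,1)}$ we get $C_1(k)=\pi(1-k)/(8k^2)$. As $k\uparrow p$, the domain of
integration is a shrinking simplex on which $\alpha_i-\beta_j\to2$. This gives
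\[
  C_p(k)\sim\frac{\pi\,(p-k)^{2p-1}}{8\cdot16^{p-1}\,(2p-1)!\,((p-1)!)^2}\,.
\]
For $p=2$ the right side is $\pi(2-k)^3/768$. This is also the leading term, at $k=2$, of the
fourth order formula in the appendix of~\cite{Lugan}.
\end{remark}

The same method controls all subsequent orders.

\begin{theorem}\label{t:all}
Let $d\in\{1,2\}$ and let $k>0$ be irrational. There are numbers $\gamma^{(n)}(k)$ such that, for
every $M$,
\[
  \gamma_\lambda(k^2)=\sum_{n<M}\gamma^{(n)}(k)\lambda^n+O(\lambda^M)
  \qquad\text{as }\lambda\to0\,.
\]
\end{theorem}

We make no claim at the edges $k\in\Z$ themselves, and we do not claim that this series converges.

The proofs have three ingredients. First, $p$ successive correctors replace $\lambda V$ by an
effective potential $\lambda^pW_p$ with frequencies near $\pm2k$. Second, frequencies at the ends
of the band can only add up to even integers. So each resonant monomial in $\psi$ contains at least
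one factor from the interior of the band, and that factor decorrelates rapidly. A Gaussian
integration by parts in this one factor does the work that the Markov property does in~\cite{GILN}.
Third, this integration by parts needs a small imaginary part in the energy, which we remove with a
Wegner type estimate.

Several of the tools are classical. The change of variables is the amplitude-phase substitution of
Milne~\cite{Milne}. The integration by parts is known in physics as the Furutsu--Novikov formula.
The recursion leading to~\eqref{e:amp} is the one for potentials with positive frequencies, as in
Gasymov~\cite{Gasymov}. Wegner estimates for Gaussian potentials appear in~\cite{FHLM}. We prove a
crude version that also covers speckle and is explicit in $\lambda$.

\subsection{Plan of this paper.}
Section~\ref{s:noise} contains the facts we need about polynomials in $\psi$. In
Section~\ref{s:main} we construct the effective potential and reduce Theorems~\ref{t:gauss}
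and~\ref{t:speckle} to a single statement, Theorem~\ref{t:main}. It is proved in
Section~\ref{s:proof}, using a lemma established in Section~\ref{s:response}.
Section~\ref{s:all} proves Theorem~\ref{t:all}. The computation of $C_p$ is in
Appendix~\ref{a:const}, and the passage to real energies is in Appendix~\ref{a:wegner}.

\section{Properties of the Noise.}\label{s:noise}

We regard $\psi=(\psi_\iota)_{1\le\iota\le d}$ as an $\R^d$-valued process. Its spectral density
matrix is bounded, supported in $[-2/d,2/d]$, and smooth in the interior. We write $D=-i\,d/dx$ and
$\jp x=1+|x|$, and use colons for Wick products (see~\cite{Janson}). For a random variable $X$, the
notation $X=O(\epsilon)$ means that $\|X\|_{L^q}\le C_q\epsilon$ for every $q<\infty$.

Let $\cP$ be the space of finite sums of processes
\begin{equation}\label{e:poly}
  F(x)=\int_{\R^n}\wick{\psi_{\iota_1}(x+y_1)\cdots\psi_{\iota_n}(x+y_n)}\ \mu(dy)\,.
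\end{equation}
Here the \emph{degree} $n\ge0$ is a multiple of $d$, and the \emph{kernel} $\mu$ is a complex
measure with finite moments of all orders. We call the elements of $\cP$ \emph{local polynomials}.
The potential $V$ is one, of degree $d$. Our estimates depend on a local polynomial only through its
degree and finitely many moments of its kernels.

For a Schwartz function $h\colon\R\to\R^d$ in the Cameron--Martin space of $\psi$, put
\[
  \partial_hG=\frac d{dt}G(\psi+th)\Big|_{t=0}\,,\qquad \|h\|_N=\sup_x\jp x^N|h(x)|\,.
\]

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item A term of degree $n\ge1$ has a bounded spectral density, supported in $[-2n/d,2n/d]$.
\item The space $\cP$ is an algebra, and degrees are subadditive. For smooth $\chi$, the operator
$\chi(D)$ acts on $\cP$ and preserves the degree of each term.
\item If $F\in\cP$, then $\sup_{[0,1]}|F|=O(1)$, and $\partial_hF(x)=O(\|h\|_N\jp x^{-N})$ for
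every $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Wick's formula, the spectral density of~\eqref{e:poly} is bounded by a constant times the
$n$-fold convolution of $\mathbf 1_{[-2/d,2/d]}$. This gives (1). The product of two Wick products
is a sum of Wick products multiplied by covariances, which are bounded. By (1) we may assume that
$\chi$ has compact support, and then $\chi(D)$ is convolution with a Schwartz function. This gives
(2). The first bound in (3) follows from $F,F'\in\cP$. The second follows from
$\jp{x+y}^{-1}\le\jp y\jp x^{-1}$.
\end{proof}

The next lemma is our substitute for mixing. It says that a local polynomial with no frequencies
near $2\Z$ interacts with the rest of the field only through rapidly decaying directions.

\begin{lemma}\label{l:ibp}
Let $F=\chi(D)\tilde F$, with $\tilde F\in\cP$ and $\chi\in C_c^\infty(\R\setminus2\Z)$. There are
Schwartz functions $h^\iota$ in the Cameron--Martin space and finitely many kernels $\mu$ such that
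\begin{equation}\label{e:ibp}
  \E[F(0)\,G]=\sum_\mu\int\E\bigl[P_y\,\partial_{h_y}G\bigr]\,\mu(dy)\,,
\end{equation}
where
\[
  P_y=\wick{\psi_{\iota_2}(y_2)\cdots\psi_{\iota_n}(y_n)}\,,\qquad h_y=h^{\iota_1}(\cdot-y_1)\,,
\]
and $n$ and the indices depend on $\mu$. This holds for each $G$ that is $C^1$ along lines in the
directions $h_y$, provided $G$ and $\partial_{h_y}G$ have all moments.
\end{lemma}

\begin{proof}
We may assume that $\tilde F$ is a single term of degree $n$. Choose $\delta>0$ with
$n\delta<\operatorname{dist}(\operatorname{supp}\chi,2\Z)$. Choose a real even function
$\upsilon\in C_c^\infty(-2/d,2/d)$ that equals $1$ for $|q|\le2/d-\delta$. Split
\[
  \psi=\psi^{\rm in}+\psi^{\rm end}\,,\qquad \psi^{\rm in}=\upsilon(D)\psi\,,
\]
and expand $\tilde F$ accordingly.

The frequencies of $\psi^{\rm end}$ lie within $\delta$ of $\pm2/d$. Since $d$ divides $n$, a sum of
$n$ numbers $\pm2/d$ is an even integer. So the term that contains only $\psi^{\rm end}$ has its
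spectrum within $n\delta$ of $2\Z$, and $\chi(D)$ annihilates it. Every other term has a factor
$\psi^{\rm in}$, which we place first. We absorb $\chi(D)$, and the convolutions acting on the other
factors, into the kernel. Then $F(0)$ is a finite sum of integrals
$\int\wick{\psi^{\rm in}_{\iota_1}(y_1)P_y}\,\mu(dy)$.

Put $h^\iota(x)=\E[\psi(x)\psi^{\rm in}_\iota(0)]$. Its Fourier transform is $\upsilon$ times a
column of the spectral density matrix. This is smooth and compactly supported, so $h^\iota$ is a
Schwartz function. With $g=\psi^{\rm in}_{\iota_1}(y_1)$ we have
$\wick{gP_y}=gP_y-\partial_{h_y}P_y$. Gaussian integration by parts in the single variable $g$ gives
$\E[gP_yG]=\E[\partial_{h_y}(P_yG)]$, and~\eqref{e:ibp} follows.
\end{proof}

For $F$ as in Lemma~\ref{l:ibp}, $H\in\cP$ and $\xi\in\R$, define
\begin{equation}\label{e:bracket}
  \{F,H\}_\xi=\sum_\mu\int P_y\int_0^\infty e^{i\xi x}\,\partial_{h_y}H(x)\,dx\,\mu(dy)\,.
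\end{equation}
Since $h^\iota$ decays rapidly, this is the value at $0$ of a local polynomial. Applying
\eqref{e:ibp} to $G=H(x)$, we see that $\E[F(0)H(x)]$ decays faster than any power of $x$, and that
\begin{equation}\label{e:mean}
  \E\{F,H\}_\xi=\int_0^\infty e^{i\xi x}\,\E[F(0)H(x)]\,dx\,.
\end{equation}

\section{The Main Theorem}\label{s:main}

Fix $p\ge1$ and a compact set $K\subset(p-1,p)$. Fix also a real even $\chi\in C_c^\infty(\R)$ that
is supported in $\{2p-2<|q|<2p\}$ and equals $1$ near $\pm2K$. From now on $k\in K$. All kernels
constructed below have moments bounded uniformly in $k\in K$, so all estimates are uniform as well.

\subsection{Amplitude-phase coordinates}

Given a smooth real function $a$, set
\begin{equation}\label{e:W}
  \omega=ke^{-2a}\,,\qquad W=e^{2a}\bigl(\lambda V-a''-(a')^2-k^2+\omega^2\bigr)\,.
\end{equation}
Since $\omega'=-2a'\omega$, both $m_0=a'+i\omega$ and $\bar m_0$ solve
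\begin{equation}\label{e:m0}
  m_0'+m_0^2=\lambda V-e^{-2a}W-k^2\,.
\end{equation}
Thus $\exp(a\pm i\int\omega)$ solves~\eqref{e:schr} with $\lambda V$ replaced by
$\lambda V-e^{-2a}W$. We choose $a$ to make $W$ as small as possible.

Substitute $a=\sum_{j=1}^p\lambda^ja_j$ in~\eqref{e:W}. For $j\le p$, the coefficient of
$\lambda^j$ in $W$ is
\[
  W_j=N_j-a_j''-4k^2a_j\,,
\]
where $N_1=V$, and $N_j$ is a polynomial in $V$ and in $a_i,a_i',a_i''$ with $i<j$. Define the
correctors recursively by
\begin{equation}\label{e:aj}
  a_j=\frac{1-\chi(D)}{4k^2-D^2}\,N_j\,,\qquad\text{so that}\qquad W_j=\chi(D)N_j\,.
\end{equation}
The multiplier is smooth, real and even. By induction, $N_j$ and $a_j$ are real local polynomials of
degree at most $dj$, and they are homogeneous of degree $j$ in $V$. Their spectra lie in $[-2j,2j]$
by Lemma~\ref{l:basic}. Hence
\[
  W_1=\dots=W_{p-1}=0\,.
\]
We call $W_p=\chi(D)N_p$ the \emph{effective potential}. Lemma~\ref{l:ibp} applies to it, so its
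covariance decays rapidly and its spectral density $S_{W_p}$ is continuous.

To keep $a$ bounded, we take as its actual definition
\[
  a=\vartheta\Bigl(\sum_{j=1}^p\lambda^ja_j\Bigr)\,,
\]
where $\vartheta\in C_c^\infty(\R)$ is real and $\vartheta(t)=t$ for $|t|\le1$. Then $\omega$ is
bounded above and below by positive constants. Moreover $m_0$, $\omega$ and $W$ are smooth functions
of $\lambda$ and of finitely many local polynomials, and all their derivatives grow at most
polynomially. Taylor's formula in $\lambda$ gives, for every $M$,
\begin{equation}\label{e:taylor}
  \omega=k+\sum_{1\le j<M}\lambda^j\omega_j+O(\lambda^M)\,,\qquad
  W=\sum_{p\le j<M}\lambda^jW_j+O(\lambda^M)\,,
\end{equation}
with real $\omega_j,W_j\in\cP$. By Lemma~\ref{l:basic}(3) we may apply $\partial_h$ to these
expansions. The remainders at $x$ are then $O(\lambda^M\|h\|_N\jp x^{-N})$ for every $N$.

\subsection{The main theorem}

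Our main theorem says that the Born formula is correct for the effective potential.

\begin{theorem}\label{t:main}
In both models, uniformly for $k\in K$,
\[
  \gamma_\lambda(k^2)=\frac{\lambda^{2p}}{8k^2}\,S_{W_p}(2k)+O(\lambda^{2p+1/3})\,.
\]
\end{theorem}

\begin{proposition}\label{p:const}
We have $S_{W_p}(2k)=8k^2C_p(k)$, with $C_p$ as in Theorem~\ref{t:gauss} if $d=1$ and as in
Theorem~\ref{t:speckle} if $d=2$.
\end{proposition}

Together these two statements give Theorems~\ref{t:gauss} and~\ref{t:speckle}.
Proposition~\ref{p:const} is an algebraic computation, which we postpone to
Appendix~\ref{a:const}.

\section{Proof of the main theorem (Theorem~\ref{t:main})}\label{s:proof}

\subsection{Regularized process}

We first move the energy off the real axis. The cost of doing so is bounded in
Appendix~\ref{a:wegner}.

\begin{proposition}\label{p:wegner}
Uniformly for $E$ in a bounded subset of $\R$ and $0<\eta\le\lambda\le1$,
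\[
  0\le\gamma_\lambda(E+i\eta)-\gamma_\lambda(E)\le C(\eta/\lambda)^{1/16}\,.
\]
\end{proposition}

Fix $A\ge32p+17$ and put $\eta=\lambda^A$. It is then enough to prove Theorem~\ref{t:main} for
$\gamma_\lambda(k^2+i\eta)$.

We use the following standard facts from Weyl theory (see~\cite{PF}). Almost surely, the equation at
energy $k^2+i\eta$ has a solution $u\ne0$ that is square integrable at $+\infty$, unique up to a
constant factor. It satisfies $x^{-1}\log|(u,u')(x)|\to-\gamma_\lambda(k^2+i\eta)$. The function
$m=u'/u$ is stationary, and
\begin{equation}\label{e:weyl}
  \im m(x)=\frac\eta{|u(x)|^2}\int_x^\infty|u|^2>0\,.
\end{equation}

Define
\[
  u_+=e^a(u'-\bar m_0u)\,,\qquad u_-=e^a(m_0u-u')\,,\qquad B=\frac{W-i\eta e^{2a}}{2k}\,.
\]
Then $u_++u_-=2i\omega e^au$, and~\eqref{e:m0} gives
\[
  u_\pm'=\pm i\omega u_\pm\mp iB(u_++u_-)\,.
\]
The reflection coefficient
\[
  r=\frac{u_-}{u_+}=\frac{m_0-m}{m-\bar m_0}
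\]
is stationary. It satisfies $|r|<1$, because $m$ and $m_0$ lie in the upper half plane, and it solves
\begin{equation}\label{e:r}
  r'=-2i\omega r+iB(1+r)^2\,.
\end{equation}
Also $(\log|u_+|)'=\im[B(1+r)]$, and $|u_+|$ is comparable to $|(u,u')|$ up to a factor
$C(1+|a'|)$. The ergodic theorem and~\eqref{e:taylor} now give, for $M\le A$,
\begin{equation}\label{e:gamma}
  \gamma_\lambda(k^2+i\eta)=-\E\im[B(1+r)]
  =-\frac1{2k}\sum_{p\le j<M}\lambda^j\im\E[W_jr]+O(\lambda^M)\,.
\end{equation}
Here and below, stationary processes inside an expectation are evaluated at $0$ unless an argument
is shown.

\subsection{Perturbed test function method}

By~\eqref{e:gamma} we have to compute $\E[Fr]$ for local polynomials $F$. We treat the non-resonant
and resonant parts of $F$ separately.

For the non-resonant part we use the corrector
\[
  G=\frac{1-\chi(D)}{i(D-2k)}\,F\in\cP\,,\qquad\text{which solves}\qquad
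  G'-2ikG=F-\chi(D)F\,.
\]
The test function $Gr$ is stationary, so $\E(Gr)'=0$. With~\eqref{e:r} this gives
\begin{equation}\label{e:nonres}
  \E\bigl[(F-\chi(D)F)\,r\bigr]=\E\bigl[G\,\bigl(2i(\omega-k)r-iB(1+r)^2\bigr)\bigr]\,.
\end{equation}

For the resonant part we use Lemma~\ref{l:ibp}. This requires the response of $r$ to a localized
change in the field, which is computed in Section~\ref{s:response}.

\begin{lemma}\label{l:response}
The variable $r(0)$ is $C^1$ along lines in each direction $h$ as in Section~\ref{s:noise}. There is
an $N$ such that
\begin{align*}
  \partial_hr(0)={}&2i\,r(0)\sum_{j=1}^p\lambda^j\int_0^\infty\partial_h\omega_j(x)\,dx\\
  &-\frac{i\lambda^p}{2k}\int_0^\infty\bigl(e^{2ikx}+2r(0)+e^{-2ikx}r(0)^2\bigr)\,
  \partial_hW_p(x)\,dx+O(\lambda^{p+1}\|h\|_N)\,.
\end{align*}
\end{lemma}

Let $F\in\chi(D)\cP$, and insert this formula in~\eqref{e:ibp}. The error is integrable against the
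kernels, because $\|h_y\|_N\le C\jp{y_1}^N$. In the notation~\eqref{e:bracket} we obtain
\begin{equation}\label{e:res}
\begin{split}
  \E[Fr]={}&2i\sum_{j=1}^p\lambda^j\,\E\bigl[\{F,\omega_j\}_0\,r\bigr]\\
  &-\frac{i\lambda^p}{2k}\,\E\bigl[\{F,W_p\}_{2k}+2\{F,W_p\}_0\,r+\{F,W_p\}_{-2k}\,r^2\bigr]
  +O(\lambda^{p+1})\,.
\end{split}
\end{equation}

\begin{lemma}\label{l:small}
For every $F\in\cP$ we have $\E[Fr]=O(\lambda^p)$ and $\E[Fr^2]=O(\lambda^{1/3})$.
\end{lemma}

\begin{proof}
Apply~\eqref{e:res} to $\chi(D)F$ and add~\eqref{e:nonres}. Since $B=O(\lambda^p)$, the
expansion~\eqref{e:taylor} gives
\[
  \E[Fr]=\sum_{j=1}^{p-1}\lambda^j\,\E[F_jr]+O(\lambda^p)\,,
\]
with $F_j\in\cP$ independent of $\lambda$. Suppose that $\E[Hr]=O(\lambda^n)$ for all $H\in\cP$,
where $n<p$. The last display then gives the same statement with $n+1$ in place of $n$. The
statement is trivial for $n=0$, so it holds for $n=p$.

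For the second bound, \eqref{e:r} gives $r(x)=e^{-2ikx}r(0)+O(\lambda x)$ for $x\ge0$. By
stationarity, for $L\ge1$,
\[
  \E[Fr^2]=\frac1L\int_0^L\E[F(x)r(x)^2]\,dx
  =\E\Bigl[r(0)^2\,\frac1L\int_0^LF(x)e^{-4ikx}\,dx\Bigr]+O(\lambda L)\,.
\]
The constant term of $F$ contributes $O(1/L)$ to the inner average. The other terms have bounded
spectral densities, so they contribute at most $CL^{-1/2}$ in $L^2$. Now take $L=\lambda^{-2/3}$.
\end{proof}

\subsection{Identification of the limit}

Take $M=2p+1$ in~\eqref{e:gamma}. By Lemma~\ref{l:small}, the terms with $j>p$ are
$O(\lambda^{2p+1})$. For $j=p$ we use~\eqref{e:res} with $F=W_p$, and apply Lemma~\ref{l:small} to
each term on the right that contains $r$. Together with~\eqref{e:mean}, this leaves
\[
  \E[W_pr]=-\frac{i\lambda^p}{2k}\int_0^\infty e^{2ikx}\,\E[W_p(0)W_p(x)]\,dx
  +O(\lambda^{p+1/3})\,.
\]
The covariance of $W_p$ is real and even, so the real part of the integral is
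$\frac12S_{W_p}(2k)$. Therefore
\[
  \gamma_\lambda(k^2+i\eta)=\frac{\lambda^{2p}}{8k^2}\,S_{W_p}(2k)+O(\lambda^{2p+1/3})\,.
\]
Proposition~\ref{p:wegner} finishes the proof of Theorem~\ref{t:main}. \qed

\section{Proof of Lemma~\ref{l:response}}\label{s:response}

We begin with a rough bound. Almost surely $\psi$ grows at most polynomially. So replacing $\psi$ by
$\psi+th$ changes $V$ by a polynomial in $t$ whose coefficients are bounded functions of $x$. The
resolvent identity then shows that $m(x)$ is smooth in $t$, with
\[
  \partial_hm(x)=-\frac\lambda{u(x)^2}\int_x^\infty(\partial_hV)\,u^2\,.
\]
By~\eqref{e:weyl},
\[
  |\partial_hm(x)|\le\frac\lambda\eta\,\im m(x)\,\sup_{[x,\infty)}|\partial_hV|\,.
\]
Since $|m-\bar m_0|\ge\im m+\omega$, the partial derivatives of $r=(m_0-m)/(m-\bar m_0)$ satisfy
\[
  \Bigl|\frac{\partial r}{\partial m}\Bigr|=\frac{2\omega}{|m-\bar m_0|^2}\le\frac1{2\im m}\,,
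  \qquad
  \Bigl|\frac{\partial r}{\partial m_0}\Bigr|+\Bigl|\frac{\partial r}{\partial\bar m_0}\Bigr|
  \le\frac2\omega\,.
\]
Now $|\partial_hV|\le2(1+|\psi|)|h|$, and we bound its supremum by a sum over unit intervals. It
follows that, for every $N$ and all $x\ge0$,
\begin{equation}\label{e:rough}
  \partial_hr(x)=O\bigl(\eta^{-1}\|h\|_{N+2}\jp x^{-N}\bigr)\,.
\end{equation}
This bound is poor at $x=0$. At $x=\ell:=\lambda^{-1/2}$, however, it is smaller than any given
power of $\lambda$ once $N$ is large, because $\eta$ is a fixed power of $\lambda$.

To transport this information back to $0$, differentiate~\eqref{e:r} and use the integrating factor
\[
  \Gamma(x)=\exp\Bigl(2i\int_0^x\bigl(\omega-B(1+r)\bigr)\Bigr)\,.
\]
We find
\begin{equation}\label{e:duhamel}
  \partial_hr(0)=\Gamma(\ell)\,\partial_hr(\ell)
  +\int_0^\ell\Gamma\,\bigl(2i\,r\,\partial_h\omega-i(1+r)^2\,\partial_hB\bigr)\,dx\,.
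\end{equation}

Let $\mathcal G$ be the event that $\int_0^\ell|B|\le1$. This integral is $O(\lambda^{1/2})$ in
every $L^q$, so the complement of $\mathcal G$ has probability smaller than any power of $\lambda$.
All terms in the statement of the lemma are $O(\eta^{-1}\|h\|_2)$, by~\eqref{e:rough} and
Lemma~\ref{l:basic}. By H\"older's inequality, it is therefore enough to work on $\mathcal G$.

On $\mathcal G$ we have $|\Gamma|\le e^4$ on $[0,\ell]$, so the first term in~\eqref{e:duhamel} is
negligible. From~\eqref{e:r} we also have $(\Gamma r)'=i\Gamma B(1-r^2)$. Hence, for
$0\le x\le\ell$,
\begin{gather*}
  \Gamma(x)r(x)=r(0)+O(\lambda^px)\,,\\
  \Gamma(x)=e^{2ikx}+O(\lambda x)\,,\qquad r(x)=e^{-2ikx}r(0)+O(\lambda x)\,.
\end{gather*}
By~\eqref{e:taylor}, up to errors $O(\lambda^{p+1}\|h\|_N\jp x^{-N})$,
\[
  \partial_h\omega=\sum_{j=1}^p\lambda^j\,\partial_h\omega_j\,,\qquad
  \partial_hB=\frac{\lambda^p}{2k}\,\partial_hW_p\,.
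\]
Substitute these in~\eqref{e:duhamel}. We use the formula for $\Gamma r$ in the term with
$\partial_h\omega$, and the other two formulas in the term with $\partial_hB$. All errors are
$O(\lambda^{p+1}\|h\|_N\jp x^{1-N})$, which is integrable in $x$. Finally, extending the integrals
from $[0,\ell]$ to $[0,\infty)$ costs $O(\|h\|_N\ell^{1-N})$. Taking $N$ large proves the lemma.
\qed

\section{Proof of Theorem~\ref{t:all}}\label{s:all}

Let $K=\{k\}$ and $p=\lceil k\rceil$. Fix $M$, and take $A\ge16M+1$ in Section~\ref{s:proof}. By
Proposition~\ref{p:wegner} and~\eqref{e:gamma}, it suffices to show that each $\E[Fr^n]$, with
$F\in\cP$ and $n\ge0$, is a polynomial in $\lambda$ up to $O(\lambda^M)$. The coefficients obtained
for $\gamma_\lambda(k^2)$ do not depend on $M$, since asymptotic expansions are unique.

The case $n=0$ is trivial. For $n\ge1$ we claim that
\begin{equation}\label{e:rec}
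  \E[Fr^n]=\sum_{j=1}^{M-1}\lambda^j\sum_{l\ge0}\E[F_{j,l}\,r^l]+O(\lambda^M)\,,
\end{equation}
where the $F_{j,l}\in\cP$ do not depend on $\lambda$ and only finitely many are nonzero. Each use
of~\eqref{e:rec} gains a power of $\lambda$, so $M$ iterations prove the theorem.

Since $k$ is irrational, there is $\chi_n\in C_c^\infty(\R\setminus2\Z)$ equal to $1$ near $2nk$.
Write $F=\chi_n(D)F+G'-2inkG$ with $G\in\cP$. As in~\eqref{e:nonres},
\[
  \E[(G'-2inkG)\,r^n]=n\,\E\bigl[Gr^{n-1}\bigl(2i(\omega-k)r-iB(1+r)^2\bigr)\bigr]\,.
\]
This has the form~\eqref{e:rec}, by~\eqref{e:taylor}.

For $\chi_n(D)F$ we apply~\eqref{e:ibp} to $r(0)^n$, and express $\partial_hr(0)$
through~\eqref{e:duhamel}. As in Section~\ref{s:response}, the boundary term and the complement of
$\mathcal G$ contribute $O(\lambda^M)$. On $\mathcal G$ the functions $\tilde r=e^{2ikx}r$ and
$\tilde\Gamma=e^{-2ikx}\Gamma$ are bounded on $[0,\ell]$, and they solve
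\begin{align*}
  \tilde r'&=-2i(\omega-k)\tilde r+iB\,(e^{ikx}+e^{-ikx}\tilde r)^2\,,\\
  \tilde\Gamma'&=2i\bigl(\omega-k-B(1+e^{-2ikx}\tilde r)\bigr)\tilde\Gamma\,,
\end{align*}
with initial values $r(0)$ and $1$. The right sides are polynomials in $(\tilde r,\tilde\Gamma)$ with
coefficients $O(\lambda)$. Iterating the integral equations $M$ times and using~\eqref{e:taylor}, we
expand $\tilde r(x)$ and $\tilde\Gamma(x)$ in powers of $\lambda$, with error
$O(\lambda^M\jp x^M)$.

Each coefficient in these expansions is a polynomial in $r(0)$. Its own coefficients are iterated
integrals over $[0,x]$ of local polynomials and bounded exponentials, so their kernels have moments
that grow polynomially in $x$. In~\eqref{e:duhamel} they are multiplied by
$\lambda^j\partial_h\omega_j(x)$ or $\lambda^j\partial_hW_j(x)$ with $j\ge1$, and these decay
rapidly in $x$. We may thus extend the integral to $[0,\infty)$. After multiplying by $P_y$ and
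integrating against $\mu$, we obtain local polynomials, as in~\eqref{e:bracket}. This
proves~\eqref{e:rec}. \qed

\appendix
\section{Proof of Proposition~\ref{p:const}}\label{a:const}

The recursion~\eqref{e:aj} uses only products and Fourier multipliers. It therefore gives
\[
  W_p(x)=\int V(x+y_1)\cdots V(x+y_p)\,\nu(dy)
\]
for a symmetric kernel $\nu$, and it does so for any bounded function $V$ with spectrum in $[-2,2]$
as well. Let $w(q)=\int e^{iq\cdot y}\nu(dy)$. We first show that
\begin{equation}\label{e:symbol}
  p!\,w(q)=\cA(q)\qquad\text{if } q_1,\dots,q_p\in(0,2]\ \text{ and }\ \textstyle\sum_jq_j=2k\,.
\end{equation}

Apply the recursion to $V=\sum_jt_je^{iq_jx}$ with $\lambda=1$, working in the algebra of
polynomials in $t_1,\dots,t_p$ modulo $t_1^2,\dots,t_p^2$. For $J\subset\{1,\dots,p\}$ write
$t_J=\prod_{j\in J}t_j$ and $q_J=\sum_{j\in J}q_j$. In this algebra
\[
  e^{-2a}W=p!\,w(q)\,t_1\cdots t_p\,e^{2ikx}\,.
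\]
Since $q_J>0$ for $J\ne\emptyset$, each nonconstant term of $\omega$ has an antiderivative with the
same frequency. Hence
\[
  u=\exp\Bigl(a-i\int\omega\Bigr)=e^{-ikx}\sum_Ju_J\,t_J\,e^{iq_Jx}\,,\qquad u_\emptyset=1\,.
\]
By~\eqref{e:m0}, whose derivation is purely algebraic, $-u''+(V-e^{-2a}W)u=k^2u$. Comparing the
coefficients of $t_J$ gives
\[
  q_J(2k-q_J)\,u_J=\sum_{j\in J}u_{J\setminus\{j\}}\quad\text{for } 0<|J|<p\,,\qquad
  p!\,w(q)=\sum_{j=1}^pu_{\{1,\dots,p\}\setminus\{j\}}\,.
\]
Solving this recursion yields one term for each ordering of the indices, which
is~\eqref{e:symbol}.

Next, $\chi(D)$ annihilates the terms of $N_p$ of degree at most $d(p-1)$. So $W_p$ equals its term
of top degree $dp$. If $d=1$, Wick's formula gives
\[
  \E[W_p(x)W_p(0)]=p!\int|w(q)|^2\,e^{ix\sum_jq_j}\prod_j\frac{s(q_j)\,dq_j}{2\pi}\,.
\]
If $d=2$, the factors $\psi$ and $\bar\psi$ are symmetrized separately, and the covariance is
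\[
  (p!)^2\int\Bigl|\frac1{p!}\sum_{\tau\in\mathfrak S_p}
  w\bigl((\alpha_j-\beta_{\tau(j)})_{j}\bigr)\Bigr|^2\,e^{ix\sum_j(\alpha_j-\beta_j)}
  \prod_j\frac{s(\alpha_j)s(\beta_j)\,d\alpha_j\,d\beta_j}{(2\pi)^2}\,.
\]
Thus $S_{W_p}(\xi)$ is $2\pi$ times the integral of the same density over the hyperplane of total
frequency $\xi$. This integral is continuous at $\xi=2k$, because $w$ is continuous and $s$ is
bounded and continuous inside the band. At $\xi=2k$ all arguments of $w$ lie in $(0,2]$, by
Remark~\ref{r:pos}. Substituting~\eqref{e:symbol} gives the two formulas for $C_p$. \qed

\section{Proof of Proposition~\ref{p:wegner}}\label{a:wegner}

Let $n_L(E)$ be the number of eigenvalues below $E$ of $-d^2/dx^2+\lambda V$ on $[0,L]$, with
Dirichlet conditions. Let $\mathcal N(E)=\lim_L\E\,n_L(E)/L$ be the integrated density of states.
Sturm's theorem and the equation for the Pr\"ufer angle give, for $L\ge1$,
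\begin{equation}\label{e:count}
  \Bigl|\mathcal N(E)-\frac{\E\,n_L(E)}L\Bigr|\le\frac1L\,,\qquad
  \|n_L(E)\|_{L^2}\le CL\sqrt{1+\max(E,0)}\,.
\end{equation}
The main step is a coupling that raises the potential on a long interval.

\begin{lemma}\label{l:couple}
For all large $L$ there is a pair $(V,V^*)$ of processes, each with the law of $V$, such that
$V^*\ge V+L^{-8}$ on $[0,L]$ with probability at least $1-C/L$.
\end{lemma}

\begin{proof}
Let $d=1$. Choose a real function $g$ with $\hat g\in C_c^\infty(\R)$ and $g\ge1$ on $[0,1]$. Since
$s$ is bounded below near $0$, the Cameron--Martin norm of $L^{-8}g(\cdot/L)$ is at most
$CL^{-15/2}$ for large $L$. So the laws of $\psi$ and $\psi+L^{-8}g(\cdot/L)$ are within $C/L$ in
total variation. A maximal coupling proves the lemma in this case.

Let $d=2$. By exchanging $V$ and $V^*$ we may assume the sign in the definition of $V$ is positive.
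Choose $\varphi$ with $\hat\varphi\in C_c^\infty(-\pi,\pi)$ and $\hat\varphi=1$ on $[-1,1]$. The
sampling theorem gives
\[
  \psi(x)=\sum_{n\in\Z}\psi(n)\varphi(x-n)\,.
\]
Outside an event of probability $C/L$, the terms with $n\notin[-L,2L]$ contribute at most $L^{-6}$
on $[0,L]$. The remaining samples form a centered Gaussian vector $\zeta$ of dimension at most $CL$.
The laws of $\zeta$ and $(1+L^{-2})\zeta$ are within $CL^{-2}\sqrt L$ in total variation. We can
therefore couple $\psi$ with a copy $\psi^*$ so that, with probability at least $1-C/L$,
\[
  |\psi^*-(1+L^{-2})\psi|\le3L^{-6}\qquad\text{on }[0,L]\,.
\]

We also need $\psi$ to stay away from zero. With probability at least $1-C/L$ we have
$|\psi'|\le L$ on $[0,L]$. Since $\psi(x)$ is a complex Gaussian,
$\mathbb P(|\psi(x)|\le3L^{-3})\le CL^{-6}$ for each $x$. A union bound over a grid of spacing
$L^{-4}$ shows that $|\psi|\ge2L^{-3}$ on $[0,L]$ with probability at least $1-C/L$.

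On the intersection of these events, $|\psi^*|\ge|\psi|+L^{-5}$ for $L\ge3$. Hence
$|\psi^*|^2\ge|\psi|^2+L^{-8}$.
\end{proof}

Put $\delta=\lambda L^{-8}$. On the event in Lemma~\ref{l:couple}, the min-max principle gives
$n_L(E+\delta;V^*)\le n_L(E;V)$. On its complement we use the Cauchy--Schwarz inequality
and~\eqref{e:count}. For bounded $E$ this yields
\begin{equation}\label{e:holder}
  \mathcal N(E+\delta)-\mathcal N(E)\le CL^{-1/2}=C(\delta/\lambda)^{1/16}\,.
\end{equation}
The bound extends to all $0<\delta\le2$, since it is trivial when $\delta/\lambda$ is bounded below.

We conclude with the Thouless formula, whose short proof we recall in the form needed. Each entry of
$T_L(z)$ is an entire function of order $1/2$. Its zeros are the eigenvalues of a self-adjoint
problem on $[0,L]$, and their counting function differs from $n_L$ by at most $2$. By Hadamard's
factorization, its modulus at $E+i\eta$ increases with $\eta\ge0$. This proves the lower bound in
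the proposition. The same factorization and~\eqref{e:count} give, for $0<\eta'<\eta$,
\[
  \gamma_\lambda(E+i\eta)-\gamma_\lambda(E+i\eta')
  =\frac12\int\log\frac{(E'-E)^2+\eta^2}{(E'-E)^2+\eta'^2}\,d\mathcal N(E')\,.
\]
By subadditivity, $\gamma_\lambda$ is an infimum of continuous functions, and so it is upper
semicontinuous. Letting $\eta'\to0$, we get
\[
  \gamma_\lambda(E+i\eta)-\gamma_\lambda(E)
  \le\frac12\int\log\Bigl(1+\frac{\eta^2}{(E'-E)^2}\Bigr)\,d\mathcal N(E')\,.
\]
The region $|E'-E|>1$ contributes at most $C\eta^2$, by~\eqref{e:count}. In the remaining region we
apply~\eqref{e:holder} on the shells $|E'-E|\sim2^j\eta$, and obtain the bound
\[
  C\sum_{j\in\Z}\log(1+4^{-j})\,(2^j\eta/\lambda)^{1/16}\le C(\eta/\lambda)^{1/16}\,.
\]
This proves the proposition. \qed

\end{document}
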